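# The Exact Complexity of Two-Clock Almost Non-Zeno Weighted Timed Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vialard proved that the Value Problem is decidable for two-clock almost non-Zeno weighted timed games. Guilmant, Ouaknine, Vialard and Wuttke extended this to almost divergent games, in triply exponential time. We show that the problem is complete for alternating doubly exponential time with exponentially many alternations. The same holds for the Existence Problem. The lower bound needs only non-negative weights. The upper bound holds for arbitrary weights and unbounded clocks, provided no run along a region cycle has a non-zero weight between $-1$ and $1$. No weaker restriction on the set of cycle weights gives decidability.

## 1 Introduction

A *weighted timed game* (WTG) is played on a timed automaton [1] in which waiting and taking transitions have a cost. Player Min wants to reach a goal cheaply, and Player Max opposes her. Given a threshold $c$, the *Value Problem* asks whether the infimum of the costs that Min can guarantee is at most $c$. The *Existence Problem* asks whether a single strategy of Min guarantees a cost of at most $c$.

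The Value Problem is decidable with one clock [5, 13]. It is undecidable with three clocks [4], and even with two [11].

A second line of work restricts the weights of runs that follow a cycle of the region graph. A game with non-negative weights is *strictly non-Zeno* if these weights are at least $1$, and *almost non-Zeno* if they may also be $0$. *Divergent* and *almost divergent* games are the counterparts with arbitrary weights; they do not allow positive and negative cycles in the same strongly connected component. Strictly non-Zeno and divergent games are decidable [3, 6], whereas almost non-Zeno games with three clocks are not [4].

Vialard [14] proved that two-clock almost non-Zeno games have a decidable Value Problem. The strongest earlier result we know is the 3-ExpTime algorithm of Guilmant, Ouaknine, Vialard and Wuttke [12] for two-clock almost divergent games.

| Two-clock games | Value Problem, earlier | Both problems, this article |
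|---|---|---|
| Strictly non-Zeno, or divergent | 3-ExpTime [6] | $\mathsf A_2$-complete |
| Almost non-Zeno | Decidable [14], 3-ExpTime [12] | $\mathsf A_2$-complete |
| Almost divergent | 3-ExpTime [12] | $\mathsf A_2$-complete |
| Weakly divergent | | $\mathsf A_2$-complete |
| Cycle weights all in $(0,1)$, or all in $(-1,0)$ | | Undecidable |

### Contributions

Call a WTG **weakly divergent** if every run along a region cycle has weight in $(-\infty,-1]\cup\{0\}\cup[1,+\infty)$. This is strictly more general than almost divergence, since a component may have cycles of both signs.

Let $\mathsf A_1$ be alternating time $2^{\mathrm{poly}(n)}$ with $\mathrm{poly}(n)$ alternations. Let $\mathsf A_2$ be alternating time $2^{2^{\mathrm{poly}(n)}}$ with $2^{\mathrm{poly}(n)}$ alternations. Thus 2-NExpTime $\subseteq\mathsf A_2\subseteq$ 2-ExpSpace.

**Theorem 1.** *For two-clock weakly divergent WTGs, the Value Problem and the Existence Problem are $\mathsf A_2$-complete. They are $\mathsf A_1$-complete if weights and clock constants are written in unary. Both lower bounds hold for strictly non-Zeno games with non-negative weights.*

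**Theorem 2.** *Let $A\subseteq\mathbb R$, and consider the two-clock WTGs in which every run along a region cycle has weight in $A$. Each of the two problems is decidable for these games if and only if $A$ contains neither $(0,1)$ nor $(-1,0)$.*

For the upper bound we define Min's winning set by a short formula of real addition. We use the kernels of [4] and two ideas of [14]: the circular clock difference, and the fact that a player should wait as long as possible before handing over control. The new point is that, once polynomially many real thresholds are supplied, value iteration in a kernel stops after polynomially many steps.

For the lower bound, two clocks suffice to form Minkowski sums. Adding a grid to a slightly stretched copy of itself, as on a vernier scale, squares the number of its points. This gives enough precision to store a computation.

## 2 Definitions

A two-clock WTG has clocks $x,y$ and finitely many locations, each owned by Min or Max. Some locations are goals. Each location has an integer **rate**. Each transition has an integer weight, a set of clocks to reset, and a guard, which is a conjunction of comparisons between a clock and a natural number.

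In a configuration $(\ell,\nu)$, the owner of $\ell$ picks a delay $d\ge0$ and a transition whose guard holds at $\nu+d$. The weight of this step is $d$ times the rate of $\ell$, plus the weight of the transition. A play that reaches a goal stops, and its weight is the sum over its steps. Infinite plays have weight $+\infty$.

We do not assume deadlock-freedom: a play has weight $+\infty$ if Min is stuck and $-\infty$ if Max is stuck. The value $\mathrm{Val}(\ell,\nu)$ is the infimum of the bounds that Min can guarantee. These games are determined [6]. Both problems concern a rational threshold and an initial configuration $(\ell_0,\mathbf 0)$. Hypotheses on cycles are promises on the input.

Let $M\ge1$ bound the constants in guards. Clock values above $M$ behave alike, so we replace them by a symbol $\top$. The **region graph** [1] has vertices $(\ell,r)$, where $r$ is a region. An edge specifies a transition and the region in which it is fired. The upper bound uses only the part reachable from the initial vertex. Cycles need not be simple.

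Every edge can be taken from every valuation of its source with a delay of at most $M+1$. Such a step is **short**. Let $\omega$ be $M+2$ times the largest absolute value of a rate or weight (and at least $1$), so that short steps have weight in $[-\omega,\omega]$. Let $N$ be the total number of vertices and edges, and put
$$B=N\omega,\qquad m=N(2B+1).$$
These numbers are polynomial in the unary size of the game.

**Lemma 3.** *The weights of the runs along a given path of the region graph form an interval with endpoints in $\mathbb Z\cup\{\pm\infty\}$.*

*Proof.* Describe a run by its starting date, the dates of its steps, and the dates at which the clocks were last $0$ before it started. Following the path is a system of difference constraints with integer constants. Its solution set is convex, and its closure is an integral polyhedron by total unimodularity. The weight is an affine function of the dates with integer coefficients. ∎

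So in a weakly divergent game each cycle is **null**, **positive** or **negative**: its runs all have weight $0$, all have weight $\ge1$, or all have weight $\le-1$.

An interval as in Lemma 3 that meets $(0,1)$ contains it, and likewise for $(-1,0)$. Hence the "if" part of Theorem 2 follows from Theorem 1.

**In Sections 3 to 5, the game has two clocks and is weakly divergent.**

## 3 Unfolding Weakly Divergent Games

Following [4], an edge is **green** if it lies on a null cycle. A **kernel** is a strongly connected component, with at least one edge, of the graph of green edges. Every green edge belongs to a kernel. The next lemma is proved in Section 4.3.

**Lemma 4.** *Each vertex has one of three **statuses**: its value is $+\infty$ everywhere, $-\infty$ everywhere, or in $[-B,B]$ everywhere.*

As in [3], we treat the remaining budget as a variable. A **state** is a triple $(\ell,\nu,c)$ with $c\in\mathbb R$, and a move subtracts its weight from $c$. Let $W$ be the set of states from which Min can guarantee a weight of at most $c$. The Existence Problem asks whether $(\ell_0,\mathbf 0,c)\in W$. The Value Problem asks whether $(\ell_0,\mathbf 0,c')\in W$ for all $c'>c$.

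The **band** is the set of states with $|c|\le B$. Let $T\subseteq W$ consist of the goal states with $c\ge0$, the states at vertices of value $-\infty$, and the states with $c>B$ at vertices of finite value. Membership in $T$ depends only on the vertex and the budget. By Lemma 4, $W\setminus T$ lies in the band.

For sets of states $Y$ and $X$, call a move *acceptable* if it is green and ends in $Y$, or is not green and ends in $X$. Let $\mathrm{Pre}(Y,X)$ consist of the non-goal states where Min has an acceptable move, or where Max has only acceptable moves. Let $\mathrm{Ker}(X)$ be the least fixed point of $Y\mapsto T\cup\mathrm{Pre}(Y,X)$.

Put $X_0=\emptyset$ and $X_{i+1}=\mathrm{Ker}(X_i)$. These sets are contained in $W$. They are **upward closed**, that is, closed under increasing the budget.

**Lemma 5.** $W=X_{m+1}$.

*Proof.* By induction, $X_{i+1}$ is the set of states from which Min can force, with at most $i$ non-green moves, that $T$ is reached or Max is stuck.

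Consider a play consistent with a winning strategy. Until it reaches $T$, it stays in $W\setminus T$, hence in the band. From one use of a non-green edge to a later use, it follows a cycle that is not null. The budgets at any two uses therefore differ by at least $1$. So each non-green edge is used at most $2B+1$ times. ∎

"Definable" means first-order definable in $(\mathbb R,+,<,0,1)$, with vertices coded by integers. A **list of definitions** is a sequence of formulas, each of which introduces a predicate and may use the earlier ones. The main technical result is the following, proved in Section 5.

**Theorem 6.** *Given the green edges and the statuses, one can write in time $\mathrm{poly}(m)$ a list of definitions, with an extra predicate symbol $X$, that defines $\mathrm{Ker}(X)$ for every definable upward closed $X\subseteq W$.*

*Proof of the upper bounds in Theorem 1.* Choose universally a set of edges and a status for each vertex. Chaining $m+1$ copies of Theorem 6 gives a list of definitions of some set $U$. For the correct choice, $U=W$.

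Any set $U$ that contains the goal states with $c\ge0$ and satisfies $\mathrm{Pre}(U,U)\subseteq U$ contains $W$, since Max can keep the play outside $U$. The set $W$ has both properties. So it suffices to check, for every choice, the sentence: *if $U$ has these two properties, then it contains $(\ell_0,\mathbf 0,c)$*. For the Value Problem, the conclusion is required for all $c'>c$ instead.

The definitions can be eliminated at polynomial cost, by a classical method (compare [10]). Split them so that each is atomic or applies one connective, quantifier or renaming to earlier predicates. A position of the evaluation game consists of a predicate index, its arguments and a claimed truth value. In one round the verifier picks a number, and the refuter picks the next position subject to a quantifier-free condition. The index decreases until the position is atomic. Writing out the rounds gives an equivalent sentence of polynomial length.

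By Berman's theorem [2], which builds on [9], the first-order theory of $(\mathbb R,+,<,0,1)$ is in $\mathsf A_1$. Our sentence has polynomial length for unary inputs and exponential length for binary inputs. ∎

## 4 The Structure of Two-Clock Kernels

### 4.1 Regions and Edges

A clock is *fractional* if its value is neither an integer nor $\top$. There are four kinds of regions:

- a **point** has no fractional clock;
- a **side** has one fractional clock and one integer clock;
- a **diagonal** has two fractional clocks with equal fractional parts, or one fractional clock and one at $\top$;
- a **triangle** has two fractional clocks with different fractional parts.

Sides and triangles are **generic**. On them, the circular clock difference $\Delta=(x-y)\bmod 1$ of [14] lies in $(0,1)$. It determines the valuation on a side. The **slack** of a valuation in a triangle is the time left before it leaves the triangle.

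The *forms* of a triangle are $x$, $y$, $x-y$ and $y-x$. The forms of a side or diagonal are $z$ and $-z$, for a fixed fractional clock $z$. The only form of a point is $0$. A **cut** of a region $r$ is a set $\{\nu\in r:\lambda(\nu)<t\}$ or $\{\nu\in r:\lambda(\nu)\le t\}$, where $\lambda$ is a form of $r$.

**Definition 7.** An edge is **rigid** if it joins generic regions and preserves $\Delta$. It is **sliding** if its source is a triangle, it is fired in that triangle, and it resets only the clock with the larger fractional part.

For a path, let $\mathrm{Succ}(\nu)$ be the set of valuations reachable along it from $\nu$. The path is **nested** if every $\mathrm{Succ}(\nu)$ is a cut, and its source has a form $\lambda$ such that
$$\lambda(\nu)\le\lambda(\nu')\implies\mathrm{Succ}(\nu)\supseteq\mathrm{Succ}(\nu').$$

**Lemma 8.**

1. *Every edge is rigid, sliding or nested.*
2. *A sliding step ends on a side and changes $\Delta$ by plus or minus the slack at firing time.*
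3. *A path that enters a triangle from another region, stays in it, and ends with a sliding edge is nested.*

*Proof.* Consider an edge with source region $r$, fired in $r'$. If its target is a point, it is nested. Assume otherwise, so that $r'$ is not a point.

Suppose $r'$ is a diagonal. The reset maps $r'$ affinely and bijectively onto the target, and the firing valuations form a final segment of $r'$ in time order. The edge is nested in each of the three cases:

- If $r=r'$, the segment starts at $\nu$. Take the fractional clock for $\lambda$.
- If $r\ne r'$ and $r$ is not generic, the segment is all of $r'$.
- If $r$ is generic, one clock, say $x$, is $\top$ on $r'$. The segment is given by $y>M+\nu(y)-\nu(x)$. Take $\lambda=y-x$, which on a side is a form up to a constant.

Suppose $r'$ is generic. Then so is $r$. If no fractional clock is reset, the edge is rigid. Otherwise $r'$ is a triangle and exactly one clock is reset. By symmetry, let $x$ have the larger fractional part on $r'$, and let $\delta=\Delta(\nu)$. Firing at slack $s$ gives $\Delta=1-s$ if $y$ is reset, and $\Delta=\delta+s$ if $x$ is reset. This proves item 2.

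If $r\neq r'$, every $s\in(0,1-\delta)$ is possible. So $\mathrm{Succ}(\nu)=\{\Delta>\delta\}$, and the edge is nested with $\lambda=x-y$. The same computation proves item 3. If $r=r'$ and $y$ is reset, then $\mathrm{Succ}(\nu)=\{x\ge\nu(x)\}$, and the edge is nested with $\lambda=x$. In the remaining case it is sliding. ∎

### 4.2 Weights in a Kernel

A kernel is **rigid** if all its edges are rigid, and **flat** otherwise.

**Lemma 9.** *In a flat kernel, all steps along a given edge have the same integer weight. In a rigid kernel, the weight of a step depends only on its edge and on $\Delta$. In both cases, triangle vertices have rate $0$.*

*Proof.* If a cycle $\alpha\beta$ is null, so is $\beta\alpha$. Otherwise a short run along $(\alpha\beta)^{k+1}=\alpha(\beta\alpha)^k\beta$ would have non-zero weight for large $k$. Null cycles that share a vertex can therefore be spliced. So for each edge $e$ of a kernel, some null cycle $\Pi$ starts with $e$ and contains all edges of the kernel.

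Along $\Pi\Pi\Pi\cdots$, any $|\Pi|$ consecutive steps have total weight $0$. The weights of the steps are thus periodic with period $|\Pi|$. Suppose two such runs are in the same configuration after the same number $i\ge1$ of steps. Extending them identically shows that their first steps have equal weights.

If the kernel is flat, Lemma 8 shows that $\Pi\Pi\Pi\cdots$ contains a nested path after its first edge. Any two valuations have a common successor along that path. So any two steps along $e$ extend to runs that meet, and have equal weights. By Lemma 3 this weight is an integer.

If the kernel is rigid, take two steps along $e$ with the same $\Delta$. One target valuation is a time successor of the other in the same region. The runs can meet at the next step.

Finally, from two valuations of a triangle that differ by a delay, a green edge can be fired at the same valuation. The two weights are equal, so the rate is $0$. ∎

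### 4.3 Bounding the Finite Values

**Lemma 10.** *There are real numbers $z_e$ such that, for every cycle, the sum of $z_e$ over its edges has the sign of the cycle.*

*Proof.* First, in a strongly connected component with both a positive and a negative cycle, every edge $e$ is green. Indeed, by inserting many copies of these cycles we obtain a positive cycle and a negative cycle that both start with $e$. Build a run with short steps by following the negative one when the accumulated weight is at least $0$, and the positive one otherwise. The accumulated weights between these cycles are bounded, so two of them differ by less than $1$. The cycle between them is null and contains $e$.

For a green edge, let $z_e$ be its weight, taken at $\Delta=1/2$ in a rigid kernel. Then $|z_e|\le\omega$. The sum over a cycle of green edges is the weight of a run along it, so it has the right sign.

For a non-green edge inside a component, let $z_e=B+1$ if the component has no negative cycle, and $z_e=-B-1$ otherwise. In the first case, a cycle through $e$ is positive. It splits into simple cycles with non-negative sums, and the one containing $e$ has a positive sum. In the second case the component has no positive cycle, and the argument is symmetric. Edges between components get $z_e=0$. ∎

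*Proof of Lemma 4.* Call an edge *unbounded* if it is fired at $(\top,\top)$ and the rate of its source favours the owner: negative for Min, positive for Max. Its target is a single configuration. On all other edges, steps of Max have weight at most $\omega$ and steps of Min have weight at least $-\omega$.

Redirect each unbounded edge to one of two new sinks. It goes to *won* if it belongs to Min and its target has value $<+\infty$, or belongs to Max and its target has value $-\infty$. Otherwise it goes to *lost*. Dead ends of Max lead to *won*, and those of Min lead to *lost*. When an edge to *won* is selected, Min can achieve any bound. When an edge to *lost* is selected, Max can exceed any bound.

In this finite graph, let $\mathcal A$ be Min's attractor to the goals and *won*. Outside $\mathcal A$ the value is $+\infty$. Inside, the attractor strategy with short steps guarantees at most $B$.

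Consider the mean-payoff game on $\mathcal A$ with weights $z_e$, a loop of weight $0$ on each goal, and a loop of weight $-1$ on *won*. By positional determinacy [7], one of two cases holds at each vertex.

*Min has a positional strategy under which all reachable cycles are negative.* She follows it. Unless *won* is reached, the play is infinite, and each return to a vertex lowers the accumulated weight by at least $1$. When the weight is low enough, she switches to the attractor strategy. The value is $-\infty$.

*Max has a positional strategy under which all reachable cycles are non-negative.* He follows it with short steps, and *won* is never reached. If Min leaves $\mathcal A$, he can exceed any bound. A play that reaches a goal within $\mathcal A$ is a concatenation of such cycles and fewer than $N$ other steps. Its weight is at least $-B$. ∎

## 5 Value Iteration in Two-Clock Kernels

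We now prove Theorem 6. Fix a definable upward closed $X\subseteq W$, and let $Y=\mathrm{Ker}(X)$. Then $Y$ is upward closed and $T\subseteq Y\subseteq W$. In particular, $Y$ and $T$ agree outside the band.

Fix a band state $s_0$, with budget $c_0$, at a vertex of a kernel $\mathcal K$. We define its **slice** $S$ and the **simple** subsets of $S$. A **cell** is the set of states with a given vertex and budget.

- If $\mathcal K$ is flat, $S$ consists of the band states in $\mathcal K$ with budget in $c_0+\mathbb Z$. It is a union of at most $m$ cells. A simple set is a union of cuts, one for each cell and each form.
- If $\mathcal K$ is rigid, $S$ consists of the band states in $\mathcal K$ with the same $\Delta$ as $s_0$. A simple set contains only side states. At each side vertex, it contains those whose budget is greater than, or at least, some threshold.

By Lemma 9, a green move from $S$ stays in $S$ or leaves the band. A simple set is described by $O(m)$ real parameters. For a simple set $H$, put
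$$U_0=T\cup H,\qquad U_{j+1}=U_j\cup\bigl(S\cap\mathrm{Pre}(U_j,X)\bigr),\qquad \kappa=3(m+1)^3 .$$

**Lemma 11.** *There is a simple set $H\subseteq Y$ for which $U_{\kappa+1}=U_\kappa$.*

*Proof.* Let $H$ be the largest simple subset of $Y$. In the flat case, it contains every cut of a cell of $S$ that lies in $Y$. In the rigid case, it contains every side state of $Y\cap S$. All $U_j$ are contained in $Y$.

The *rank* of a state is the least $j$ such that it lies in $U_j$, or $\infty$ if there is none. We show that finite ranks are at most $\kappa$, using two facts.

**(R1)** A state of finite rank $j\ge2$ has a green successor of rank $j-1$. If it belongs to Min, no green successor has a smaller rank. If it belongs to Max, none has a larger rank.

**(R2)** Let $s,s'\in S$ lie in the same triangle cell, with $s'$ a time successor of $s$. If they belong to Min, then $\mathrm{rank}(s)\le\mathrm{rank}(s')$. If they belong to Max and $\mathrm{rank}(s)\ge1$, then $\mathrm{rank}(s')\le\mathrm{rank}(s)$.

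Fact (R1) follows from the definition. For (R2), the rate is $0$, so every move from $s'$ is matched by a move from $s$ with the same edge and result. Moreover $s'\in U_0$ implies $s\in U_0$, since the forms of a triangle do not decrease with time.

A *descent* is a sequence of green moves through states of finite positive rank, in which the rank drops by exactly $1$ at each move. Its states lie in $(Y\cap S)\setminus U_0$. By (R1), a state of rank $j$ starts a descent with $j$ states.

*Step 1: a descent through triangle states has fewer than $(m+1)^2$ states.*

It resets no clock. Its budgets differ by integers, so it meets at most $m$ cells. By (R2), it visits each cell of Min at most once. Between states of Min, it cannot repeat a vertex of Max. Otherwise Max could follow that cycle forever, contrary to $Y\subseteq W$. So it has at most $m+(m+1)m$ states.

In a rigid kernel, all states of finite positive rank are triangle states, so we are done. Assume from now on that $\mathcal K$ is flat. Then all runs along a green path from a given cell visit the same cells.

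*Step 2: no descent follows a nested path whose edges all belong to one player.*

Suppose it does, from $s$ to $s'$. If the player is Min, every state in the cell of $s$ with $\lambda\le\lambda(s)$ can reach $s'$ along the path. These states form a cut contained in $Y$, so $s\in H$.

If the player is Max, every state reachable from $s$ along the path lies in $Y$, because the cells on the way are disjoint from $T$. The end states form a cut, so $s'\in H$. Both conclusions contradict positivity of the ranks.

In particular, by Lemma 8, descents use only rigid and sliding edges, and these join generic states.

*Step 3: a side state $s$ of finite rank $R\ge1$ has $R\le3m(m+1)^2$.*

Let $\delta=\Delta(s)$. The sets $U_0,\dots,U_R$ are definable with real parameters, so each meets each side cell in finitely many points and intervals. Choose $\eta>0$ such that, on each side cell of $S$, membership in each of them is constant for $\Delta\in(\delta-\eta,\delta)$ and for $\Delta\in(\delta,\delta+\eta)$.

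Build a descent from $s$ down to rank $1$, with the following rule. Whenever a player moves to a triangle state of the opponent, choose that state with slack less than $\eta/R$. This is possible: every later state in the triangle is reached by the same edge, and has the same rank by (R1) and (R2).

Consider a sliding step of this descent, and the path from the last state before its triangle was entered. This path is nested by Lemma 8. By Step 2, control changed hands on it, at a state of the triangle. The sliding step is thus fired with slack less than $\eta/R$, and it changes $\Delta$ by less than $\eta/R$.

All other steps preserve $\Delta$, so $|\Delta-\delta|<\eta$ throughout. The rank of a side state of the descent is therefore determined by its cell and the sign of $\Delta-\delta$. So the descent has at most $3m$ side states, and Step 1 gives the bound.

By Steps 1 and 3, every finite rank is at most $(3m+1)(m+1)^2\le\kappa$. ∎

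*Proof of Theorem 6.* We claim that
$$s_0\in Y\iff\text{for every simple }H,\ \ U_{\kappa+1}=U_\kappa\text{ implies }s_0\in U_\kappa .\tag{$*$}$$
The implication from right to left follows from Lemma 11.

Conversely, suppose $U_{\kappa+1}=U_\kappa$, and let $Y'=(Y\setminus S)\cup(Y\cap U_\kappa)$. A green successor of a state of $S$ that lies in $Y'$ is in $S$ or in $T$, hence in $U_\kappa$. Therefore $T\cup\mathrm{Pre}(Y',X)\subseteq Y'$. By minimality $Y\subseteq Y'$, which proves $(*)$.

The right side of $(*)$ is expressed by a list of definitions of size $\mathrm{poly}(m)$. Each $U_j$ takes $s_0$ and the parameters of $H$ as extra arguments. The condition $c-c_0\in\mathbb Z$ is a finite disjunction within the band. Finally, $Y$ agrees with $T$ outside the band, and with $T\cup\mathrm{Pre}(\emptyset,X)$ at vertices outside the kernels. ∎

## 6 A Matching Lower Bound

### 6.1 Programs

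Fix a parameter $\theta\ge1$. A **program** is a sequence of functions $f_1,\dots,f_J:\mathbb R\to\mathbb R$, called its **lines**. The first line is $0$. Every other line is obtained from earlier lines $g,g',h$ by one of these rules:

- **(L1)** $f(u)=g(u)+au+b$, with $a,b\in\{-1,0,1\}$;
- **(L2)** $f=\min(g,h)$ or $f=\max(g,h)$;
- **(L3)** $f(u)=\min_{|v-u|\le2}\max\bigl(g(u)-v,\ g'(u)+v,\ h(v)\bigr)$;
- **(L4)** $f(u)=\max\Bigl(0,\ \max_{|d|\le2}\min\bigl(g(u+d),\ h(-d),\ 2-d,\ \theta(2+d)\bigr)\Bigr)$.

A program is given *succinctly* by $J$ in binary and a Boolean circuit that maps $j$ to the rule and operands of line $j$. The next proposition is proved in Appendix A.

**Proposition 12.** *From the rules of a program one can compute integers $\theta,Q,C$ and a two-clock strictly non-Zeno WTG with non-negative weights, with a location $\ell$, such that the following holds. For $1\le j\le J$ and $|u|\le3(J-j)$, the value of $\ell$ at $(x,y)=(Qj+u,0)$ is $Cj+f_j(u)$, and Min has a strategy that attains it.*

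*The construction takes polynomial time. Its output is in unary if the program is given explicitly, and in binary if it is given succinctly.*

Let $I=(-1,1)$. A line $f$ **realises** an affine function $\varphi$ if $f\ge\varphi$ on $\mathbb R$, with equality on $[-1,1]$. It **defines** a set $O\subseteq I$ if $O=\{u\in\mathbb R:f(u)>0\}$. The constructions below work for every $\theta$.

**Lemma 13.** *Each of the following takes a bounded number of new lines.*

1. *From realised $\varphi$ and $u/q$, where $q>0$ and $|\varphi|\le1$ on $I$, realise $\varphi/(q+1)$.*
2. *From realised $\varphi$ and defined $O,O'$, define $\{u\in I:\varphi(u)>0\}$, $O\cup O'$, $O\cap O'$ and $(O+O')\cap I$.*
3. *From defined $O$ and realised $\varphi$ and $-\psi$, where $u-2\le\varphi\le\psi\le u+2$ on $I$, define $\{u\in I:[\varphi(u),\psi(u)]\subseteq O\}$.*

*Proof.* For item 1, apply (L3) with $g$ realising $\varphi$, $g'=-3$, and $h$ realising $u/q$. For all $v$ we have $\max(\varphi(u)-v,\,v/q)\ge\varphi(u)/(q+1)$. For $|u|\le1$, the choice $v=q\varphi(u)/(q+1)$ gives equality.

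To intersect with $I$, take the minimum with $1-u$ and $1+u$. Item 2 then follows from (L2) and (L4).

For item 3, apply (L3) with $g,g'$ realising $\varphi,-\psi$ and $h$ defining $O$. For $u\in I$, the result is at most $0$ exactly when some $v\in[\varphi(u),\psi(u)]$ lies outside $O$. ∎

Let $n_i=2^{2^i}$. Starting from $u=u/(n_0-1)$, item 1 turns $u/(n_i-1)$ first into $u/n_i$ and then into
$$\frac{u}{(n_i-1)(n_i+1)}=\frac{u}{n_{i+1}-1}.$$
So after $O(k)$ lines we can divide by $n_i$ and by $n_i+1$ for all $i\le k+2$. Using the binary digits of $s$, we can then divide by any $2^s$ with $s\le2^{k+2}$ in $O(k)$ lines. In particular, for $s,t$ in this range, we can realise the constants $\pm2^{-s}$ and $\pm2^{-s}(1-2^{-t})$ and define open intervals with such endpoints.

### 6.2 Grids and Sets of Integers

Fix $k\ge2$, and put $D=2^k$, $\gamma=2^{-D}$ and $\rho=\gamma/16$.

**Lemma 14.** *A program with $O(k)$ lines defines a set $\Gamma$ such that $\gamma\mathbb Z\cap I\subseteq\Gamma\subseteq\gamma\bigl(\mathbb Z+(-\rho,\rho)\bigr)$.*

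*Proof.* Let $\varepsilon_i=1/n_i$ and $r=2^{-4D}$. We define sets $O_i$ with
$$\varepsilon_i\mathbb Z\cap I\ \subseteq\ O_i\ \subseteq\ \varepsilon_i\mathbb Z+(-4^ir,4^ir).$$
Take $O_0=\{-\frac12,0,\frac12\}+(-r,r)$, using item 3 of Lemma 13 to translate intervals. The same item, with $\varphi=\psi=u-u/(n_i+1)$, defines $E_i=(1+\varepsilon_i)O_i\cap I$. Put
$$O_{i+1}=\bigl(((E_i+O_i)\cap I)+O_i\bigr)\cap I .$$
The right inclusion holds because $\varepsilon_{i+1}=\varepsilon_i^2$ and $3+\varepsilon_i\le4$.

For every integer $a$ with $|a|<n_i$, the set $E_i+O_i$ contains $(1+\varepsilon_i)a\varepsilon_i-a\varepsilon_i=a\varepsilon_i^2$. Adding $b\varepsilon_i$ with $|b|<n_i$ gives every point of $\varepsilon_{i+1}\mathbb Z\cap I$.

Take $\Gamma=O_k$, and note that $4^kr=D^2\,2^{-4D}\le\gamma\rho$. ∎

Write $[n]=\{0,\dots,n-1\}$ and $\Omega=[2^D]$. A defined set $O$ **represents** $P\subseteq\Omega$ if $\gamma P\subseteq O\subseteq\gamma(P+(-\rho,\rho))$. The set $\Gamma_0=\Gamma\cap(-\gamma/2,\,1-\gamma/2)$ represents $\Omega$.

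**Lemma 15.** *Let $n=2^s\le2^D$. From representations of $P$ and $P'$, one obtains with $O(k)$ new lines representations of the following sets, each intersected with $\Omega$:*
$$P\cup P',\quad P\cap P',\quad P+1,\quad P\pm[n],\quad nP,\quad \mathrm{All}_n(P)=\{Z:Z+[n]\subseteq P\}.$$

*Proof.* Union and intersection are immediate. Let $O$ represent $P$. For the next three operations take, respectively,
$$O+\gamma(\tfrac12,\tfrac32),\qquad O\pm\gamma(-\tfrac12,n-\tfrac12),\qquad nO .$$
If $P''\subseteq\mathbb Z$ is the intended result, the set taken contains $\gamma P''$ and lies within $3\gamma/4$ of it. Intersecting with $\Gamma_0$ therefore gives a representation of $P''\cap\Omega$.

For the last operation, let $O^+=(O+\gamma(-\frac34,\frac34))\cap I$, and take $\{u\in\Gamma_0:[u,u+(n-1)\gamma]\subseteq O^+\}$. If $Z+[n]\subseteq P$, this set contains $\gamma Z$. Conversely, suppose it contains a point within $\gamma\rho$ of $\gamma Z$. Then each $Z+i$ with $i\in[n]$ is within $\frac34+2\rho<1$ of $P$, hence in $P$. ∎

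### 6.3 Simulating Alternating Machines

*Proof of the lower bounds in Theorem 1.* Let $L$ be a language in $\mathsf A_1$ or $\mathsf A_2$, and let $a$ be an input. There is a power of two $p$, polynomial or exponential in $|a|$ respectively, such that
$$a\in L\iff\exists z_1\,\forall z_2\cdots\,z_p:\ \mathcal M\text{ accepts }(a,z_1\cdots z_p).$$
Here $z_j\in\{0,1\}^{2^p}$, and $\mathcal M$ is a fixed deterministic one-tape machine running in time $2^{O(p)}$.

Write $z_1,\dots,z_p$, followed by a computation table of $\mathcal M$, in the bits of an integer $Z\in\Omega$, starting from the most significant bit. Use $2^e$ bits per symbol, for a constant $e$. Give the rows blank margins and a length that is a power of two. Some $k=O(p)$ suffices.

As in the Cook–Levin theorem, the table is correct and accepting exactly when $\mathrm{poly}(|a|)$ conditions of the following form hold:

> for all $i<2^t$, the bits of $Z$ at positions $s_1+2^ei,\dots,s_b+2^ei$ satisfy a given Boolean formula of bounded size.

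These conditions compare each symbol with the three above it, compare the first row with $a$ and the $z_j$, and check for blanks and acceptance. Any range of symbols is a union of two ranges whose length is a power of two.

Lemma 15 gives the operation
$$\mathrm{Sh}_s(P)=2^sP+[2^s]=\{Z:\lfloor Z/2^s\rfloor\in P\}.$$
The sets $\mathrm{Sh}_s(2\Omega)$ and $\mathrm{Sh}_s(2\Omega+1)$ test bit $s$. With unions and intersections we obtain the set $P_0$ on which the condition holds for $i=0$. Setting $P_{j+1}=P_j\cap\mathrm{Sh}_{2^{e+j}}(P_j)$, the whole condition is $P_t$.

For $n=2^s$, existential and universal quantification over the $s$ lowest bits are the operations
$$P\mapsto\bigl((P-[n])\cap n\Omega\bigr)+[n],\qquad P\mapsto\bigl(\mathrm{All}_n(P)\cap n\Omega\bigr)+[n].$$
Quantify the table existentially, and then $z_p,\dots,z_1$. The final set is $\Omega$ if $a\in L$, and empty otherwise. So the last line satisfies $f_J(0)\le0$ exactly when $a\notin L$.

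The program has $\mathrm{poly}(|a|,p)$ lines, generated by loops of bounded nesting depth. Each binary digit of each exponent used is computable in time $\mathrm{poly}(|a|,\log p)$. Number the lines by their loop indices, inserting idle lines where needed. The rule and operands of line $j$ are then computable in the same time. So in polynomial time we obtain an explicit program for $\mathsf A_1$ and a succinct one for $\mathsf A_2$.

Apply Proposition 12, add an initial transition that sets $(x,y)=(QJ,0)$, and take the threshold $CJ$. Both problems have a positive answer exactly when $a\notin L$. Both classes are closed under complement. ∎

**Corollary 16.** *There are two-clock strictly non-Zeno games of size $\mathrm{poly}(n)$ whose value functions have at least $2^{2^{2^n}}$ affine pieces.*

*Proof.* For $k=2^n$, the set $\Gamma$ has at least that many components. Append an idle line to its program and apply Proposition 12. ∎

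*Remark.* Table 1 of [6] records a 2-ExpTime bound for strictly non-Zeno games, attributed to earlier work. For binary constants, Theorem 1 shows that this bound would imply 2-ExpTime $=\mathsf A_2$. By Corollary 16, no algorithm that lists the pieces of the value function achieves it.

## 7 Undecidability with Small Cycles

It remains to prove the "only if" part of Theorem 2. We adapt the reduction of Guilmant, Ouaknine and Vialard [11], from which we take the shrinking encoding of counters and the use of rates to discourage Max from waiting. The change is that all multipliers are at most $2$, so a difference of $1$ between rates suffices.

Let $\beta=1$ if $(0,1)\subseteq A$. Otherwise $(-1,0)\subseteq A$, and we let $\beta=0$. Rates of both signs are allowed in this section.

**Payments.** From $(x,y)=(z,0)$ with $z$ bounded, an acyclic module can pay any integer affine function of $z$ and restore the valuation (Appendix A.1). An integer multiple of $y$ is paid by waiting until $y$ reaches a constant.

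We can also end the game with value $F(z)/q$, for an integer affine function $F$ and an integer $q\ge1$. Min waits at rate $0$. Then Max waits at rate $-q$ and chooses between the payments
$$F(z)+(q-1)(y-b_0)\qquad\text{and}\qquad b_0-y.$$
Waiting does not help him. Min attains the optimum $F(z)/q$ at $y=b_0-F(z)/q$, which is allowed if the integer $b_0$ and the bound on $y$ are large enough.

**Rounds.** A round starts at $(x,y)=(u,0)$. Its transitions have weight $0$ and require $x<1$.

1. At rate $\beta$, Min waits a positive time and names an affine map $\varphi$ from a finite list.
2. At rate $\beta-1$, Max waits, and then either objects or resets $y$.
3. At rate $\beta-1$, Max waits a positive time and resets $y$.

Let $\sigma$ be the total time that Max has waited in rounds. The accumulated weight is $\beta x-\sigma$. An objection ends the game with total weight $|x-\varphi(u)|-\sigma$. This is done by the payments above, since $x=u+y$ and Max chooses the sign.

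**The game.** Take a deterministic two-counter machine, and let $\alpha_1=3/2$ and $\alpha_2=5/4$. After $n$ steps, counter values $c_1,c_2$ are encoded by the register
$$b=1-x=2^{-n}\alpha_1^{-c_1}\alpha_2^{-c_2}.$$
In each round of the *main phase*, Min names the next instruction, choosing either branch of a test. The map $\varphi$ multiplies $b$ by $1/(2\alpha_i)$ for an increment of counter $i$, by $\alpha_i/2$ for a decrement, and by $1/2$ for a zero branch. Before each round she may exit with total weight $b-\sigma$. In the halting state she must exit.

After each such round, Max may immediately request a *check*. The game then waits until $x=1$ and resets $x$, so that $y=b$. A payment makes the accumulated weight $\beta y-\sigma$. Rounds continue with the clocks exchanged and with register $b=y$.

In a check, $\varphi$ multiplies $b$ by a factor that Min picks from $\{2,\alpha_1,\alpha_2\}$. If the last instruction was a zero branch on counter $i$, the factor $\alpha_i$ is excluded. Before each round she may exit with total weight $|b-\frac12|-\sigma$.

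Every region cycle stays within one phase, lasts less than one time unit, and contains positive delays of both players. Its weight is thus in $(0,1)$ if $\beta=1$, and in $(-1,0)$ if $\beta=0$.

Let $b^*$ be the product of the factors named so far. The numbers $2,\alpha_1,\alpha_2$ are multiplicatively independent. So in a check Min can bring $b^*$ to $\frac12$ if her branches were all correct, and cannot if the check immediately follows her first wrong branch.

**If the machine does not halt, Min can guarantee weight at most $0$.** She maintains $|b-b^*|\le\sigma$ and deviates from $\varphi(u)$ by at most $\sigma$. An objection then yields at most $0$, since any further waiting by Max is added to $\sigma$.

In the main phase she names the correct instructions and moves exactly to $\varphi(u)$. After one round $\sigma>0$, and $b$ tends to $0$. So unless Max intervenes, she eventually exits with $b\le\sigma$.

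In a check she names factors that bring $b^*$ to $\frac12$, and then exits. For a factor $\mu$ she waits $(\mu-1)b^*$. This preserves $b-b^*$ and deviates from $\mu b$ by $(\mu-1)|b-b^*|\le\sigma$. If the guard $b<1$ forbids this delay, then $\sigma\ge\frac12$ and she exits at once.

**If the machine halts in $n$ steps, the value is positive.** Fix a small $\eta>0$. Max waits at most $\eta$ in total. He objects at once if Min deviates by more than $2\eta$, which yields at least $\eta$. He requests a check after her first wrong branch.

Without an objection, $|b-b^*|\le3\cdot2^i\eta$ after $i$ rounds. The main phase has at most $n$ rounds, so $b^*\ge3^{-n}$. In a check, $b^*$ grows by a factor of at least $5/4$ per round, while $b<1$. For small $\eta$, the number of rounds is therefore bounded independently of $\eta$.

So $b^*$ ranges over a fixed finite set. It is positive in the main phase and differs from $\frac12$ in the check. For small $\eta$, every exit thus has weight at least $\eta$.

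Both problems, with threshold $0$, have a positive answer exactly when the machine does not halt. This proves Theorem 2. ∎

## A Proof of Proposition 12

By induction, $f_j$ is $j$-Lipschitz, and $|f_j(u)|\le j(3J+2)$ for $|u|\le3(J-j)$. So $\Lambda=5J^2$ bounds both quantities. Put $Q=20J$, $Y=Q(J+1)$ and $C=\theta Q$, where $\theta$ is chosen below. Unspecified rates and weights are $0$. Locations that offer no choice belong to Min.

### A.1 Computing on the Integer Part

Suppose $(x,y)=(z,0)$. To add a natural number $k$ to $x$, wait until $y=k$ and reset $y$.

To subtract $k\le z$, fix a constant $M'\ge z$. Wait until $x=M'$ and reset $x$, then wait until $y=M'-k$ and reset $y$. The two delays are $M'-z$ and $z-k$. Taking $k=0$ and $M'=3Y$, we can pay $az$ or $a(3Y-z)$ with a single location of rate $a$, and restore the valuation.

A **controller** is an acyclic module with zero rates and non-negative weights, entered with $y=0$ and $x\le3Y$. As a function of $\lfloor x\rfloor$, it selects one of boundedly many exits, changes $x$ by an integer, and pays a natural number. All these numbers are polynomial in $J$. For an explicit program, a controller is a table of guards $k\le x<k+1$.

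For a succinct program, the controller evaluates a Boolean circuit, using further bits of $\lfloor x\rfloor$ as work space (compare [8]). It writes and clears bits by adding and subtracting powers of two, and it pays bit by bit.

To read a bit, Min announces it and Max may challenge her, both at $y=0$. A challenge removes the higher bits one by one from the top, using guards $x\ge2^i$ and $x<2^i$, and then tests the bit. If Min told the truth, the play ends at no further cost. Otherwise she is stuck.

Min never needs to lie, and Max can refute every lie. Since weights are non-negative, a failed challenge yields no more than continuing the play would. We may therefore treat bits as read correctly. The module has polynomial size.

### A.2 Simulating a Line

At $\ell$, with $x=Qj+u$, a controller selects a module according to the rule of line $j$. For $j=1$ it pays $C$ and ends the game.

Each module pays a stated amount, plus an integer *overhead* determined by $j$ and the branch taken. To **proceed** from line $j$ to an operand $f_i$ with argument $w$, a controller sets $x=Qi+w$, pays $C(j-i)$ minus the overhead, and returns to $\ell$.

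Overheads are polynomial in $J$ and independent of $\theta$. Choose $\theta$, polynomial in $J$, such that $C$ exceeds them, $2\Lambda$ and $Y$. Then each such payment is at least $1$. We place one unit of it on the transition into $\ell$. Every cycle contains such a transition, so the game is strictly non-Zeno.

**(L1).** Pay $x$, $0$ or $3Y-x$ according to $a$. This is $au+b$ plus an overhead. Proceed to $g$ with argument $u$.

**(L2).** The appropriate player picks an operand at $y=0$. Proceed to it with argument $u$.

**(L3).** Pay $\Lambda x$. Min waits at rate $\Lambda$, and then Max waits a time $t$ at rate $0$. There is no reset, and both must keep $y\le4$. Put $v=u+y-2$, so that $x=Qj+v+2$. The amount paid is $\Lambda x-\Lambda t$. Max now picks a term.

- For $h(v)$, reset $y$ and pay $\Lambda(3Y-x)$. The total is $-\Lambda t+3\Lambda Y$. Proceed to $h$ with argument $v$.
- For $g(u)-v$ or $g'(u)+v$, let $b=-1$ or $b=1$ respectively. Wait until $y=4$ at rate $\Lambda-b$ and reset $y$, so that $x=Qj+u+4$. Pay $(\Lambda-b)(3Y-x)$. The total is
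$$bv-\Lambda t+\bigl(b(Qj+2)+3Y(\Lambda-b)\bigr).$$
Proceed to $g$ or $g'$ with argument $u$.

**(L4).** At $y=0$, Max may proceed to line $1$ with argument $u$. Otherwise he waits at rate $0$, and then Min waits a time $t$ at rate $\Lambda$. There is no reset, and both must keep $y\le Y$. Write $y=Qj+d$. Having paid $\Lambda t$, Min has four options.

1. Reset $y$, so that $x=2Qj+u+d$. A controller decodes $x$ as $2Qj'+w$, and proceeds from line $j'$ to its operand $g$ with argument $w$.
2. Reset $x$, wait until $y=Y$ and reset $y$, so that $x=Y-Qj-d$. A controller decodes $x$ as $Y-Qj'+w$, and proceeds from line $j'$ to its operand $h$ with argument $w$.
3. Wait until $y=Y$ at rate $1$ and reset $y$, so that $x=Y+Qj+u$. A controller pays $Cj+2+Qj-Y$ and ends the game. This option costs $Cj+2-d$.
4. Reset $x$, wait until $y=Y$ and reset $y$. Wait until $x=Y$ at rate $\theta$, pay $2\theta$, and end the game. This option costs $Cj+\theta(2+d)$.

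Decoding requires that line $j'$ has rule (L4) and that $-R\le w<R$, where $R=3(J-j')+3$. These windows are disjoint and are determined by $\lfloor x\rfloor$. If decoding fails, Min is stuck.

In all cases, the play returns to $\ell$ only with a line $i$ and an argument $w$ such that $|w|\le3(J-i)$.

### A.3 Correctness

At a visit to $\ell$ with $x=Qj+u$, define the *potential* as the weight paid so far plus $Cj+f_j(u)$. At a goal, the potential is the total weight.

We show that Min can keep the potential from increasing while making $j$ decrease, and that Max can keep it from decreasing. This proves the proposition, since infinite plays have weight $+\infty$. Rules (L1) and (L2) are immediate.

For (L3), Min waits until $v$ is optimal. Every term is $\Lambda$-Lipschitz in $v$, so waiting does not help Max. Conversely, Max picks the largest term without waiting.

For (L4), Min does not wait. If $|d|\ge2$, option 3 or 4 costs at most $Cj\le Cj+f_j(u)$. Otherwise both decodings give $j'=j$, and she picks the smallest of the four terms. If Max proceeds to line $1$, the potential does not increase, since $f_j\ge0$.

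Conversely, Max proceeds to line $1$ if $f_j(u)=0$. Otherwise he picks an optimal $d^*$, and $|d^*|<2$. Min then chooses at $d=d^*+t$. Since $\Lambda\ge1$, waiting does not help her in options 3 and 4. In options 1 and 2, a successful decoding gives $j'\ge j$. If $j'=j$, the payment $\Lambda t$ offsets her gain by the Lipschitz bound. If $j'>j$, the potential rises by at least $C-2\Lambda\ge0$.

Finally, the game can be made deadlock-free. Add unguarded transitions from the locations of Max to a goal, and from those of Min to a sink with a loop of weight $1$. All locations of Max have rate $0$ and all weights are non-negative, so neither player benefits. ∎
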